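\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{claim}[1]{\begin{trivlist}\item[]{\bf #1}\ \em}{\end{trivlist}}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Kess}{\mathcal{K}_{\mathrm{ess}}}
\newcommand{\Sing}{\mathrm{Sing}}

\begin{document}

\title{Existence and connectedness\\ of Kupka singularities of foliations}
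\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\omega$ be a form defining a foliation of codimension $q$ and degree $d$
on $\PP^n$, in characteristic $0$. We prove that the Kupka scheme of $\omega$
is never empty. More precisely, the locus where $d\omega$ is not integral over
the ideal of $\omega$ is non-empty, its components have codimension at most
$q+1$, and it is connected if $n-q\geq 2$. When its codimension is $q+1$, it
carries a cycle of degree at least $d+1$, and this bound is sharp. We also
prove non-emptiness on any smooth projective variety on which
$c_1(\det N)^{q+1}$ is numerically non-zero, $N$ being the normal sheaf.
\end{abstract}

\section*{Introduction}

Let $\omega$ be an integrable $1$-form defining a foliation on $\PP^n$. Its
singular set always has a component of codimension $2$ (\cite{Jo}). What can be
said of the singularities that must occur? The best understood ones are the
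\emph{Kupka points}, where $\omega$ vanishes and $d\omega$ does not. Near such
a point the foliation is pulled back from a surface, and this situation is
stable under deformation (\cite{Ku}).

A foliation may have no Kupka point (see \ref{ex-none}). Massri, Molinuevo and
Quallbrunn introduced in \cite{MMQ1} a scheme which keeps track of degenerate
ones. If $J$ is the ideal of coefficients of $\omega$, the \emph{Kupka scheme}
$\cK$ is defined by the annihilator of $d\omega$ modulo $J$. Their work leaves
the following problem open:

\begin{claim}{Question}
Is the Kupka scheme of every foliation on $\PP^n$ non-empty?
\end{claim}

They answer it under a genericity assumption:

\begin{claim}{Theorem (\cite{MMQ1})}
Let $\omega$ define a complex foliation of codimension one on $\PP^n$. If the
ideal of $\cK$ and the ideal of first order unfoldings of $\omega$ have the same
radical, then $\cK$ is non-empty. If $J$ is radical, then $\omega$ has a Kupka
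point.
\end{claim}

In \cite{MMQ2} they extend the definitions to arbitrary codimension and to
other varieties. They study there the \emph{persistent} singularities, whose
absence yields a connection. These form a closed set containing $\cK$, so their
existence does not decide the question.

We answer the question affirmatively, in every codimension and with no
assumption on the singular scheme. It is convenient to work with a smaller set.
The \emph{essential Kupka locus} $\Kess\subset\cK$ is the set of points where
some coefficient of $d\omega$ is not integral over $J$. It contains all Kupka
points. Over $\mathbb{C}$, it is the set of points near which
$\|d\omega\|/\|\omega\|$ is unbounded. Our main result is:

\begin{claim}{Theorem (\ref{main})}
Let $\omega$ define a foliation of codimension $q$ and degree $d$ on $\PP^n$,
over an algebraically closed field in which $d+q+1\neq0$. Then $\Kess$ is
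non-empty and all its components have codimension at most $q+1$. It is connected
if $n-q\geq2$. If it has codimension $q+1$, as is always the case for $q=1$,
its degree counted with multiplicities is at least $d+1$.
\end{claim}

The bound on the degree is attained for all $n$, $q$ and $d$ (\ref{ex-sharp}),
and the condition on the characteristic cannot be dropped (\ref{ex-charp}). For
ordinary Kupka points we deduce:

\begin{claim}{Corollary (\ref{reduced})}
Assume moreover that the singular scheme is reduced outside a closed set of
codimension $q+2$. Then $\omega$ has Kupka points, and the closure of the set of
Kupka points is connected if $n-q\geq2$.
\end{claim}

This should be compared with a theorem of Calvo-Andrade, Corr\^ea, Jardim and
Seade (\cite{CCJS}), which answers a question of Cerveau. They show that if the
singular set has codimension $q+1$ and $n-q\geq2$, the union of its components
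of that codimension is connected. Our statement singles out the Kupka
components, and it allows singular sets of any dimension.

The bound on the codimension is of a local nature:

\begin{claim}{Theorem (\ref{purity})}
For a foliation of codimension $q$ on any smooth variety, every component of
$\Kess$ has codimension at most $q+1$.
\end{claim}

Non-emptiness also extends to other varieties:

\begin{claim}{Theorem (\ref{bott})}
Let $\omega\in H^0(X,\Omega^q_X\otimes L)$ define a foliation on a smooth
variety of characteristic $0$. Then $\Kess$ meets every complete subvariety $W$
of dimension $q+1$ such that $L^{q+1}\cdot W\neq0$.
\end{claim}

The proofs rest on the Euler relation $\iota_e\,d\omega=(d+q+1)\,\omega$ on the
affine cone (section \ref{s-euler}). It shows that $\Kess$ is the set of points
where the Euler field $e$ lies in a limit of kernels of $d\omega$. On $\PP^n$
this identifies $\Kess$ with the intersection of the diagonal of
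$\PP^n\times\PP^n$ with an irreducible variety of codimension $q+1$ (section
\ref{s-kernels}). The passage from the diagonal to a linear section is
Deligne's, from his proof of the Fulton--Hansen theorem (\cite{FH,FL}). The
blow-up that we use is a variant of the Nash blow-up of a foliation, which
Sert\"oz used to study residues (\cite{Se}). The proof of \ref{bott} is Bott's
vanishing argument (\cite{Bo}), carried out on this blow-up.

Our results on codimension and connectedness concern $\Kess$ only. We do not
know \emph{whether the whole scheme $\cK$ is connected when $X=\PP^n$ and
$n-q\geq2$}.

\paragraph*{Notation and conventions}
The base field $\kk$ is algebraically closed, of any characteristic unless
stated otherwise. Varieties are irreducible, and points are closed points.
Throughout, $X$ is a smooth variety of dimension $n$ and $1\leq q\leq n-1$. For
a vector bundle $\cE$, we denote by $\PP(\cE)$ the bundle of lines in $\cE$. The
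\emph{ideal} of a section of a vector bundle is the ideal generated by its
coefficients in a local frame. We write $\overline{J}$ for the integral closure
of an ideal $J$.

A \emph{foliation of codimension $q$} is given by a line bundle $L$ and a
section $\omega\in H^0(X,\Omega_X^q\otimes L)$ with the following properties.
Its zero set has codimension at least $2$. In a local trivialization of $L$, the
corresponding form $\omega_0$ is a product $\omega_1\wedge\dots\wedge\omega_q$
of rational $1$-forms such that $d\omega_i\wedge\omega_0=0$ for all $i$. The
bundle $L$ is the determinant of the normal sheaf. When $X=\PP^n$, the
\emph{degree} is the integer $d\geq 0$ such that $L=\cO(d+q+1)$.

The two standard results that we use, besides intersection theory, are stated
in appendix \ref{app}.

\section{The Kupka scheme}

Let $\omega$ define a foliation on $X$, with local form $\omega_0$. Let $J$ be
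the ideal of $\omega_0$, and let $C$ be the sum of the ideals of $\omega_0$ and
of $d\omega_0$. For a unit $u$ we have
$d(u\omega_0)=u\,d\omega_0+du\wedge\omega_0$. Hence $J\subset C$ are globally
defined sheaves of ideals. The singular scheme is $\Sing=V(J)$. Both $V(J)$ and
$V(C)$ have codimension at least $2$.

\begin{definition}
A \emph{Kupka point} is a point of $V(J)\setminus V(C)$. The \emph{Kupka scheme}
is $\cK=V(J:C)$. The \emph{essential Kupka locus} is the set
\[
\Kess=\{x\in X \ :\ C_x\not\subset\overline{J_x}\}.
\]
\end{definition}

The first two notions are those of \cite{MMQ1,MMQ2}. We shall see in
\ref{kernels} that $\Kess$ is closed. Its analytic description, given in the
introduction, is the usual one for integral closure (\cite{LT}) and will not be
used.

\begin{lemma}\label{incl}
Every Kupka point lies in $\Kess$, and $\Kess\subset\cK\subset\Sing$ as sets.
\end{lemma}

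\begin{proof}[Proof of \ref{incl}]
At a Kupka point, $C_x=\cO_x$ while $\overline{J_x}$ lies in the maximal ideal.
If $x\notin\cK$, then $C_x=J_x$. Finally $J\subset(J:C)$.
\end{proof}

\begin{lemma}\label{theta}
There is a rational $1$-form $\theta$ such that
$d\omega_0=\theta\wedge\omega_0$.
\end{lemma}

\begin{proof}[Proof of \ref{theta}]
Complete $\omega_1,\dots,\omega_q$ to a basis of the rational $1$-forms. The
relation $d\omega_i\wedge\omega_0=0$ then says that
$d\omega_i=\sum_j\theta_{ij}\wedge\omega_j$ for some rational $1$-forms
$\theta_{ij}$. By the Leibniz rule, $\theta=\sum_i\theta_{ii}$ works.
\end{proof}

\section{The Euler field}\label{s-euler}

Choose a line bundle $A$ and an integer $w$, non-zero in $\kk$, such that
$L=A^{\otimes w}$. One may always take $A=L$ and $w=1$. Let $p:P\to X$ be the
complement of the zero section in the total space of $A^{-1}$, and put
\[
\cE=(p_*T_P)^{\Gm}.
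\]
This is a vector bundle of rank $n+1$. The Euler field $e$, which generates the
action of $\Gm$, is a nowhere vanishing section of $\cE$. There is an exact
sequence
\begin{equation}\label{atiyah}
0\longrightarrow\Omega^1_X\longrightarrow\cE^\vee
\stackrel{e}{\longrightarrow}\cO_X\longrightarrow0,
\end{equation}
whose class in $H^1(X,\Omega^1_X)$ is $c_1(A)$ up to sign.

Sections of $L$ are functions of weight $w$ on $P$. So $\omega$ defines a
$q$-form $\tilde\omega$ on $P$, of weight $w$ and killed by contraction with
$e$. Its exterior derivative has weight $w$ too, and we regard it as a section
\[
\eta=d\tilde\omega\in H^0\bigl(X,\textstyle\bigwedge^{q+1}\cE^\vee\otimes L\bigr).
\]

\begin{proposition}\label{euler}
The section $\eta$ has the following properties:
\begin{enumerate}
\item[(i)] its ideal is $C$;
\item[(ii)] $\iota_e\eta=w\,\tilde\omega$, so that the ideal of $\iota_e\eta$
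is $J$;
\item[(iii)] at the generic point of $X$, it is non-zero and decomposable.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of \ref{euler}]
Over an open set $U$ where $A$ is trivial, we have $P=U\times\Gm$,
$e=t\,\partial/\partial t$ and $\tilde\omega=t^w\omega_0$. Moreover
$\cE^\vee=\Omega^1_U\oplus\cO_U\,dt/t$ and
\[
\eta=t^w\Bigl(d\omega_0+w\,\frac{dt}{t}\wedge\omega_0\Bigr).
\]
Since $w\neq0$ in $\kk$, this gives (i) and (ii). By \ref{theta},
\[
\eta=t^w\Bigl(\theta+w\,\frac{dt}{t}\Bigr)\wedge\omega_1\wedge\dots\wedge\omega_q ,
\]
which gives (iii).
\end{proof}

\begin{remark}\label{cone}
Let $X=\PP(V)$ and assume that $w=d+q+1$ is non-zero in $\kk$. We then take
$A=\cO(1)$, so that $P=V\setminus\{0\}$ and $\cE=V\otimes\cO(1)$. The form
$\tilde\omega$ is the usual homogeneous form, with coefficients of degree $d+1$.
By \ref{euler}, $\cK$ is the subscheme defined by the homogeneous ideal of
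polynomials that annihilate $d\tilde\omega$ modulo the coefficients of
$\tilde\omega$, as in \cite{MMQ1}.
\end{remark}

\section{Limits of kernels}\label{s-kernels}

We keep the notation of section \ref{s-euler}. Let $\pi:\Gamma\to X$ be the
blow-up of $C$, and write $C\cO_\Gamma=\cO_\Gamma(-E)$. By \ref{euler}(i),
$\Gamma$ is the closure of the image of the rational section $x\mapsto[\eta(x)]$
of $\PP(\bigwedge^{q+1}\cE^\vee)$. By \ref{euler}(iii), this closure lies in the
Grassmann bundle. Thus $\Gamma$ carries an exact sequence of vector bundles
\[
0\longrightarrow\cS\longrightarrow\pi^*\cE\longrightarrow\cQ\longrightarrow0,
\qquad \operatorname{rk}\cS=n-q,\quad\operatorname{rk}\cQ=q+1,
\]
and $\cS$ is the kernel of $\eta$ away from $V(C)$. The section $\pi^*\eta$
takes its values in the line subbundle $\det\cQ^\vee\otimes\pi^*L$, where it
vanishes exactly along $E$. Therefore
\begin{equation}\label{det}
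\det\cQ=\pi^*L\otimes\cO_\Gamma(-E).
\end{equation}

Let $\Sigma\subset\PP(\cE)$ be the image of the proper morphism
$\PP(\cS)\to\PP(\cE)$. This morphism is a closed embedding over
$X\setminus V(C)$. Hence $\Sigma$ is a closed irreducible subvariety, birational
to $\PP(\cS)$, and
\[
\dim\Sigma=2n-q-1.
\]
Let $\bar e$ be the image of $e$ in $H^0(\Gamma,\cQ)$, and $Z\subset\Gamma$ its
zero scheme. Let $s:X\to\PP(\cE)$ be the section defined by $e$.

\begin{proposition}\label{kernels}
We have equalities of sets
\[
\Kess=\pi(Z)=s^{-1}(\Sigma).
\]
Over $X\setminus V(C)$, the variety $\Sigma$ is smooth and $s^{-1}(\Sigma)=\cK$
as schemes.
\end{proposition}

\begin{proof}[Proof of \ref{kernels}]
Work locally on $\Gamma$, and trivialize $L$. Then
$\pi^*\eta=c\,\eta_0\wedge\dots\wedge\eta_q$, where $c$ generates $C\cO_\Gamma$
and $\eta_0,\dots,\eta_q$ is a frame of the subbundle
$\cQ^\vee\subset\pi^*\cE^\vee$. Contracting with $e$, we get
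\[
\pi^*(\iota_e\eta)=c\sum_{i=0}^q(-1)^i\,\eta_i(e)\;
\eta_0\wedge\dots\wedge\widehat{\eta_i}\wedge\dots\wedge\eta_q .
\]
The $q+1$ exterior products on the right are part of a frame of
$\bigwedge^q\pi^*\cE^\vee$. The functions $\eta_i(e)$ generate the ideal $I_Z$
of $Z$. So \ref{euler}(ii) gives
\begin{equation}\label{factor}
J\cO_\Gamma=I_Z\cdot C\cO_\Gamma .
\end{equation}
Since $C\cO_\Gamma$ is invertible, the fibre $\pi^{-1}(x)$ misses $Z$ if and
only if $J\cO_\Gamma=C\cO_\Gamma$ along it. By \ref{reduction}, this means that
$C_x\subset\overline{J_x}$. Thus $\Kess=\pi(Z)$.

A point $y\in\Gamma$ lies in $Z$ if and only if $e(\pi(y))$ belongs to the fibre
$\cS(y)$. Hence $\pi(Z)=s^{-1}(\Sigma)$.

Over $X\setminus V(C)$ we have $\Gamma=X$, and $\Sigma=\PP(\cS)$ is the zero
scheme of the map from the tautological line bundle of $\PP(\cE)$ to $\cQ$. So
$s^{-1}(\Sigma)=Z$ as schemes there. By \eqref{factor}, $I_Z=J=(J:C)$ on this
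open set.
\end{proof}

\begin{theorem}\label{purity}
For any foliation of codimension $q$ on a smooth variety $X$, the set $\Kess$ is
closed and each of its components has codimension at most $q+1$.
\end{theorem}

\begin{proof}[Proof of \ref{purity}]
Take $A=L$. By \ref{kernels}, $s$ identifies $\Kess$ with $s(X)\cap\Sigma$. This
is an intersection of closed subvarieties of dimensions $n$ and $2n-q-1$ in the
smooth variety $\PP(\cE)$, which has dimension $2n$. Each of its components
therefore has dimension at least $n-q-1$.
\end{proof}

\begin{corollary}\label{dense}
If $q=1$, then $\Kess$ is a union of components of codimension $2$ of $\Sing$.
For any $q$, if $\Sing$ is reduced outside a closed set of codimension at least
$q+2$, then $\Kess$ is the closure of the set of Kupka points.
\end{corollary}

\begin{proof}[Proof of \ref{dense}]
The first claim follows from \ref{incl} and \ref{purity}. For the second, let
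$Y$ be a component of $\Kess$. By \ref{purity}, we can choose a point $x\in Y$
at which $J_x$ is radical and through which no other component of $\Kess$
passes. As $C_x\not\subset J_x$, some minimal prime of $J_x$ does not contain
$C_x$. It defines a component $Y'$ of $\Sing$ through $x$, whose general point
is a Kupka point. Thus $Y'\subset\Kess$, and so $Y'\subset Y$ by the choice of
$x$. Since $Y$ is an irreducible subset of $\Sing$, we get $Y=Y'$.
\end{proof}

\section{Foliations on projective space}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\omega$ define a foliation of codimension $q$ and degree $d$ on $\PP^n$,
and assume that $d+q+1\neq0$ in $\kk$.
\begin{enumerate}
\item[(i)] The set $\Kess$ is non-empty, and its components have dimension at
least $n-q-1$. In particular the Kupka scheme is non-empty and
$\dim\cK\geq n-q-1$.
\item[(ii)] If $n-q\geq2$, then $\Kess$ is connected. It remains connected after
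the removal of any closed subset of dimension less than $n-q-2$.
\item[(iii)] Every closed subvariety of $\Sing$ of dimension at least $q$ meets
$\Kess$.
\item[(iv)] Suppose that $\dim\Kess=n-q-1$, which is automatic for $q=1$. For a
component $Y$ of $\Kess$, let $m_Y\geq1$ be the intersection multiplicity of
$\Sigma$ and $s(\PP^n)$ along $s(Y)$, with $\Sigma$ built from $A=\cO(1)$. Then
\[
\sum_Y m_Y\deg Y\ \geq\ d+1 .
\]
If $Y$ contains a Kupka point, $m_Y$ is the length of $\cK$ at the generic point
of $Y$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{reduced}
Assume in addition that $\Sing$ is reduced outside a closed set of codimension
at least $q+2$. Then $\omega$ has Kupka points. The closure of the set of Kupka
points is connected if $n-q\geq2$, and it has degree at least $d+1$ if its
codimension is $q+1$.
\end{corollary}

\begin{proof}[Proof of \ref{main}]
We use the setting of \ref{cone}. Then $\PP(\cE)=\PP(V)\times\PP(V)$, the
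projection to $X$ is the first projection, and $s(X)$ is the diagonal $\Delta$.
By \ref{kernels}, we may identify $\Kess$ with $\Sigma\cap\Delta$. There are
four steps.

\subsubsection*{Existence}

Let $B\subset\PP(V)\times\PP(V)$ be a closed irreducible subvariety. Denote by
$B'\subset\PP(V\oplus V)$ the closure of the set of points $[x:y]$ such that
$x\neq0$, $y\neq0$ and $([x],[y])\in B$. This set is a $\Gm$-bundle over $B$, so
$B'$ is irreducible of dimension $\dim B+1$.

The linear subspace $D=\{x=y\}$ has codimension $n+1$ and lies in the open set
where $x\neq0$ and $y\neq 0$. It projects isomorphically onto $\Delta$, and this
identifies $B'\cap D$ with $B\cap\Delta$. Consequently,
\begin{equation}\label{meets}
\dim B\geq n\quad\Longrightarrow\quad B\cap\Delta\neq\emptyset .
\end{equation}
Now $\dim\Sigma=2n-q-1\geq n$, so $\Kess$ is non-empty. The rest of (i) follows
from \ref{purity} and \ref{incl}.

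\subsubsection*{Connectedness}

Assume that $n-q\geq2$. Let $T$ be a closed set, either empty or of dimension
less than $n-q-2$, and suppose that $\Kess\setminus T$ is disconnected. By (i),
no component of $\Kess$ lies in $T$. So $\Kess=K_1\cup K_2$, where $K_1$ and
$K_2$ are non-empty unions of components and $K_1\cap K_2\subset T$.

Choose a linear subspace $\Lambda\subset\PP^n$ of codimension $n-q-2$ that
misses $T$. By (i), it meets both $K_1$ and $K_2$. Hence $\Kess\cap\Lambda$ is
disconnected. On the other hand, $\Kess\cap\Lambda$ is the intersection of
$\Sigma'$ with a linear subspace of $\PP(V\oplus V)$ of codimension
\[
(n+1)+(n-q-2)=2n-q-1 .
\]
As $\Sigma'$ is irreducible of dimension $2n-q$, this contradicts
\ref{connected}. This proves (ii).

\subsubsection*{The other singularities}

Let $Y\subset\Sing$ be a closed subvariety of dimension at least $q$. If
$Y\not\subset V(C)$, then $Y$ contains a Kupka point and we are done. Suppose
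that $Y\subset V(C)$, and let $x\in Y$.

The fibre $\pi^{-1}(x)$ is infinite. Otherwise $\pi$ would be finite and
birational over a neighbourhood of $x$, hence an isomorphism there by normality.
Then $C_x$ would be a proper principal ideal, whereas $V(C)$ has codimension at
least $2$.

Since $\Gamma$ lies in the Grassmann bundle, the fibre of $\Sigma$ over $x$
contains infinitely many distinct linear spaces of dimension $n-q-1$. So it has
dimension at least $n-q$. It follows that $\Sigma\cap(Y\times\PP(V))$ has a
component of dimension at least $q+(n-q)=n$. By \eqref{meets}, this component
meets $\Delta$. Thus $Y$ meets $\Kess$, which proves (iii).

\subsubsection*{The degree}

Under the hypothesis of (iv), $\Sigma$ and $\Delta$ intersect properly. Let
$h_1$ and $h_2$ be the hyperplane classes of the two factors. The class of
$\Delta$ is $\sum_{i=0}^nh_1^ih_2^{n-i}$, and $h_1^{n+1}=0$. Therefore
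\[
\sum_Ym_Y\deg Y=\int_\Sigma h_1^{n-q-1}\cdot[\Delta]
=\sum_{j=0}^{q+1}\delta_j,
\qquad\text{where }\ \delta_j=\int_\Sigma h_1^{n-j}h_2^{n-q-1+j}.
\]
Each $\delta_j$ is non-negative, because $h_1$ and $h_2$ are base point free.

We compute $\delta_0$ and $\delta_1$ on $\PP(\cS)$, which is birational to
$\Sigma$. Put $\cS_0=\cS\otimes\pi^*\cO(-1)$ and $\cQ_0=\cQ\otimes\pi^*\cO(-1)$.
These are a subbundle and the corresponding quotient of $V\otimes\cO_\Gamma$,
and $h_2$ is the tautological class of $\PP(\cS_0)=\PP(\cS)$. The direct image
of $h_2^{n-q-1+j}$ on $\Gamma$ is the Segre class $s_j(\cS_0)=c_j(\cQ_0)$
(\cite[3.1, 3.2]{Fu}). Hence
\[
\delta_j=\int_\Gamma h_1^{n-j}\,c_j(\cQ_0).
\]
In particular $\delta_0=1$. By \eqref{det}, $c_1(\cQ_0)=d\,h_1-E$. The image of
$E$ in $\PP^n$ has codimension at least $2$, so $h_1^{n-1}\cdot E=0$ and
$\delta_1=d$. This gives the inequality.

Finally, let $Y$ contain a Kupka point. By \ref{kernels}, at the generic point
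of $Y$ both $\Sigma$ and $\Delta$ are smooth, and their scheme-theoretic
intersection is $\cK$. For a proper intersection of smooth subvarieties the
multiplicity is the length (\cite[Proposition 8.2]{Fu}). This proves (iv).
\end{proof}

\begin{proof}[Proof of \ref{reduced}]
By \ref{dense}, the closure of the set of Kupka points is $\Kess$, so we can
apply \ref{main}. At a Kupka point $\cK$ coincides with $\Sing$. Hence, when
$\Kess$ has codimension $q+1$, all the multiplicities $m_Y$ are equal to $1$.
\end{proof}

\begin{remark}
Let $q=1$ and $n\geq3$. By (ii) and (iii), the union of the components of
positive dimension of $\Sing$ is connected. For $\kk=\mathbb{C}$ and $n=3$, this
is the answer to Cerveau's question given in \cite{CCJS}.
\end{remark}

\section{The case of other varieties}

In this section $\kk$ has characteristic $0$.

\begin{theorem}\label{bott}
Let $\omega\in H^0(X,\Omega^q_X\otimes L)$ define a foliation on a smooth
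variety $X$. Let $W\subset X$ be a complete subvariety of dimension $q+1$ such
that $L^{q+1}\cdot W\neq0$. Then $W$ meets $\Kess$. In particular, if $X$ is
projective and $c_1(L)^{q+1}$ is not numerically trivial, then the Kupka scheme
has dimension at least $n-q-1$.
\end{theorem}

\begin{corollary}\label{rankone}
On a simply connected complex projective manifold of Picard number one and
dimension at least $2$, every foliation of codimension one has a Kupka scheme of
codimension $2$.
\end{corollary}

\begin{proof}[Proof of \ref{bott}]
Suppose that $W$ misses $\Kess$. After removing this closed set from $X$, we may
assume that $\Kess$ is empty. Take $A=L$. By \ref{kernels}, the section $\bar e$
of $\cQ$ vanishes nowhere on $\Gamma$. So $\cN=\cQ/\cO_\Gamma\,\bar e$ is a
vector bundle of rank $q$. The inclusion $\cQ^\vee\subset\pi^*\cE^\vee$ gives a
morphism of exact sequences
\[
\begin{array}{ccccccccc}
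0&\to&\cN^\vee&\to&\cQ^\vee&\to&\cO_\Gamma&\to&0\\[2pt]
&&\downarrow&&\downarrow&&\Vert&&\\[2pt]
0&\to&\pi^*\Omega^1_X&\to&\pi^*\cE^\vee&\to&\cO_\Gamma&\to&0 ,
\end{array}
\]
whose second row is the pull-back of \eqref{atiyah}. Hence the image of $c_1(L)$
in $H^1(\Gamma,\pi^*\Omega^1_X)$ comes from $H^1(\Gamma,\cN^\vee)$. Its
$(q+1)$-st power in $H^{q+1}(\Gamma,\pi^*\Omega^{q+1}_X)$ then comes from
$H^{q+1}(\Gamma,\bigwedge^{q+1}\cN^\vee)$, which is zero.

Since $\pi$ is proper and surjective, some complete subvariety of $\Gamma$ maps
generically finitely onto $W$. Let $W'$ be a smooth projective variety mapping
birationally onto this subvariety, and let $f:W'\to X$ be the induced morphism.
Pull the above vanishing back to $W'$, and apply
$f^*\Omega_X^{q+1}\to\Omega_{W'}^{q+1}$. We get $c_1(f^*L)^{q+1}=0$ in
$H^{q+1}(W',\Omega^{q+1}_{W'})$. Taking the trace gives
\[
\deg(W'/W)\,(L^{q+1}\cdot W)=0,
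\]
a contradiction. The last assertion follows from \ref{purity} and \ref{incl}.
\end{proof}

\begin{proof}[Proof of \ref{rankone}]
As $X$ is simply connected, a numerically trivial line bundle on it is trivial,
and $H^0(X,\Omega^1_X)=0$. So $L$ is not numerically trivial. Since the Picard
number is one, $L^2\cdot W\neq0$ for every surface $W\subset X$, and \ref{bott}
applies.
\end{proof}

\section{Examples}

\begin{example}\label{ex-sharp}
\emph{The bounds of \ref{main} are sharp.} Let $\kk$ have characteristic $0$,
and let $\Lambda=\{x_1=\dots=x_q=0\}\subset\PP^n$. Choose a form $f$ of degree
$d+1$ that cuts out a smooth hypersurface of $\Lambda$. Put
\[
\tilde\omega=\iota_e(df\wedge dx_1\wedge\dots\wedge dx_q),
\qquad\text{so that}\qquad
d\tilde\omega=(d+q+1)\,df\wedge dx_1\wedge\dots\wedge dx_q .
\]
For $1\leq i\leq q$, the local form in the chart $x_i=1$ is a product of exact
$1$-forms. It is therefore integrable and closed, and $C=J$ outside $\Lambda$.
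Along $\Lambda$ the forms $df,dx_1,\dots,dx_q$ are independent, so $C=\cO$ and
$J=(f,x_1,\dots,x_q)$ there. In particular $V(J)$ contains no hypersurface,
since a hypersurface would meet $\Lambda$. We obtain a foliation of degree $d$
with
\[
\cK=\Kess=\{f=x_1=\dots=x_q=0\},
\]
which is smooth of codimension $q+1$ and degree $d+1$. For $n-q=1$ and $d\geq1$,
this set is not connected.
\end{example}

\begin{example}\label{ex-none}
\emph{There may be no Kupka point.} In characteristic $0$, the form
\[
\tilde\omega=-3x^2z\,dx-z^3\,dy+(3x^3+yz^2)\,dz
\]
defines a foliation of degree $2$ on $\PP^2$. Its only singular point is
$[0:1:0]$. In the chart $y=1$ we have $d\omega_0=12x^2\,dx\wedge dz$, and
\[
J=(x^2z,\ 3x^3+z^2),\qquad C=(x^2,z^2),\qquad (J:C)=(z,x^3).
\]
So there is no Kupka point, while $\cK$ has length $3=d+1$. The same form gives
a foliation without Kupka points on $\PP^n$, for every $n\geq2$.
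\end{example}

\begin{example}\label{ex-charp}
\emph{The condition on the characteristic is needed.} Let $w\geq2$ be zero in
$\kk$, and let $f=x_0^{w-1}x_1+x_1^{w-1}x_2$. Then $\iota_e\,df=wf=0$, and the
partial derivatives of $f$ have no common factor. So $df$ defines a foliation of
codimension one and degree $w-2$ on $\PP^n$, for $n\geq 2$. Its local forms
$d(f/x_i^w)$ are closed. Hence $C=J$ and $\cK$ is empty.
\end{example}

\appendix

\section{Reductions and linear sections}\label{app}

\begin{proposition}\label{reduction}
Let $J\subset C$ be ideals of a noetherian local ring $R$, and let $\Gamma$ be
the blow-up of $C$. Then $C\subset\overline{J}$ if and only if
$J\cO_\Gamma=C\cO_\Gamma$.
\end{proposition}

\begin{proof}[Proof of \ref{reduction}]
The first condition holds if and only if $JC^m=C^{m+1}$ for all large $m$
(\cite[Corollary 1.2.5]{HS}). On
$\Gamma=\operatorname{Proj}\bigoplus_mC^m$, the sheaf
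$C\cO_\Gamma/J\cO_\Gamma$ is associated with the finitely generated graded
module $\bigoplus_mC^{m+1}/JC^m$. It vanishes if and only if this module
vanishes in large degrees.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.1]{FL}}]\label{connected}
Let $B$ be an irreducible closed subvariety of a projective space over an
algebraically closed field. If $\Lambda$ is a linear subspace of codimension
less than $\dim B$, then $B\cap\Lambda$ is connected.
\end{theorem}

\end{document}
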